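\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bld}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Isometry-Invariant Geodesics and the Equivariant Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geodesic is invariant under an isometry if the isometry translates it along itself. It is a long-standing question whether every isometry of a closed simply connected Riemannian manifold has such a geodesic. We compute the equivariant signature of certain periodic maps on rationally elliptic manifolds from their action on the homotopy groups. Comparing this with the Atiyah--Bott fixed point formula, we answer the question affirmatively for all isometries of order twice an odd prime. Using the Dirac operator, we also answer it for all isometries of infinite order. Both results hold for every metric on every closed manifold with finite fundamental group. The question for arbitrary finite order remains open.
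\end{abstract}

\tableofcontents

\section{Introduction}

Geodesics invariant under an isometry generalise closed geodesics, and they are the basic objects in the study of closed geodesics on orbifolds \cite{GuH06,LZ19}. Their variational theory was founded by Grove \cite{Gro73}. The analogue of the Lyusternik--Fet theorem, however, is still unknown: \emph{does every isometry of a closed simply connected Riemannian manifold admit an invariant geodesic?} See \cite{GH82,PP05}. For isometries of prime power order the answer is yes, by Grove's work (see Proposition \ref{prop:homotopy}). We treat further orders. Throughout, manifolds are connected and of positive dimension.

\begin{theorem}
\label{thm:main}
Let $\varphi$ be an isometry of a closed Riemannian manifold $M$ with finite fundamental group. Then $\varphi$ admits an invariant geodesic in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
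\item The order of $\varphi$ is infinite.
\item The order of $\varphi$ is $2p$ for an odd prime $p$.
\item The order of $\varphi$ is $2p^k$ for an odd prime $p$ and $k \geq 1$, and $\pi_j(M) \otimes \mathbb{Q} = 0$ for all odd $j$ with $1 < j < 2p^{k-1}$.
\end{enumerate}
\end{theorem}

The two closest earlier results place conditions on the manifold instead of the isometry. Recall that a closed simply connected manifold is \bld{rationally elliptic} if $\pi_*(M) \otimes \mathbb{Q}$ is finite-dimensional.

\begin{theorem}[Grove--Halperin, \cite{GH82}]
\label{thm:GH}
Let $M$ be a closed simply connected Riemannian manifold which is odd-dimensional or not rationally elliptic. Then every isometry of $M$ admits an invariant geodesic.
\end{theorem}

Papadima and Paunescu \cite{PP05} obtain the same conclusion when $H^*(M;\mathbb{Q})$ belongs to a class of weighted complete intersections modelled on homogeneous spaces of equal rank. These two results allow any order, but they leave out manifolds as simple as $\mathbb{S}^3 \times \mathbb{S}^3$. Parts (a) and (b) of Theorem \ref{thm:main} need no assumption on the dimension, the rational homotopy type or the curvature.

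The earlier proofs rest on the fact that $\id - \varphi_*$ is invertible on all homotopy groups if $\varphi$ has no invariant geodesic. This condition alone does not lead to a contradiction, as Example \ref{ex:spheres} shows. We compare it with the local behaviour of $\varphi$ at its fixed point. The link is the following formula for the equivariant signature $\Sign(\varphi,M)$.

\begin{theorem}[Signature Formula]
\label{thm:signature}
Let $\varphi$ be a diffeomorphism of finite order of a closed simply connected rationally elliptic manifold $M$. Suppose that neither $1$ nor $-1$ is an eigenvalue of $\varphi_*$ on $\pi_*(M) \otimes \mathbb{R}$. Then $\dim M$ is even, $\varphi$ preserves the orientation, and
\begin{equation*}
|\Sign(\varphi,M)|^2 = \frac{\det\big(\id - \varphi_*^2 \,\big|\, \pi_{\mathrm{odd}}(M) \otimes \mathbb{R}\big)}{\det\big(\id - \varphi_*^2 \,\big|\, \pi_{\mathrm{even}}(M) \otimes \mathbb{R}\big)}.
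\end{equation*}
\end{theorem}

Part (b) of Theorem \ref{thm:main} follows from this by counting powers of $p$. An isometry without invariant geodesics has exactly one fixed point. The fixed point formula then shows that the $p$-adic valuation of the left side is $\dim M/(p-1)$. The valuation of the right side is at most $\dim (\pi_{\mathrm{odd}}(M) \otimes \mathbb{R})/(p-1)$, which is strictly smaller.

Several classical ideas enter. Atiyah and Bott used integrality of the equivariant signature to exclude maps of odd prime power order with a single fixed point \cite[Theorem~7.1]{AB68}. For the isometries of order $2p$ that we have to exclude, the local term is an algebraic integer, so we need the size of the signature as well. The invariance of the signature in a spectral sequence is due to Chern, Hirzebruch and Serre \cite{CHS57}. Part (a) adapts the rigidity argument of Atiyah and Hirzebruch \cite{AH70}.

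Section \ref{sec:geodesics} collects the consequences of the absence of invariant geodesics. Section \ref{sec:signature} contains the proof of Theorem \ref{thm:signature}, and Section \ref{sec:applications} that of Theorem \ref{thm:main}. In Section \ref{sec:further} we describe the cases which we do not settle.

\section{Invariant Geodesics}
\label{sec:geodesics}

This section is a review. We first recall the variational setting and then deduce restrictions on the homotopy groups.

\subsection{The Twisted Loop Space}

\begin{definition}[Invariant Geodesic]
Let $\varphi$ be an isometry of a Riemannian manifold $M$. An \bld{invariant geodesic} of $\varphi$ is a nonconstant geodesic $\gamma \colon \mathbb{R} \to M$ with
\begin{equation*}
\gamma(t+1) = \varphi(\gamma(t)) \qquad \forall t \in \mathbb{R}.
\end{equation*}
\end{definition}

Invariant geodesics are the nonconstant critical points of the energy on the \bld{twisted loop space}
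\begin{equation*}
\mathscr{L}_\varphi M := \{\gamma \in H^1([0,1],M) : \gamma(1) = \varphi(\gamma(0))\}.
\end{equation*}

\begin{theorem}[Grove, \cite{Gro73}]
\label{thm:grove}
If an isometry $\varphi$ of a closed Riemannian manifold $M$ has no invariant geodesic, then the inclusion $\Fix(\varphi) \hookrightarrow \mathscr{L}_\varphi M$ of the constant paths is a homotopy equivalence.
\end{theorem}

\subsection{The Action on the Homotopy Groups}

For a prime $p$, fix an extension $v_p$ of the $p$-adic valuation to the algebraic numbers, with $v_p(p) = 1$. For a root of unity $\zeta \neq 1$ one has
\begin{equation}
\label{eq:valuation}
v_p(1-\zeta) =
\begin{cases}
\dfrac{1}{(p-1)p^{j-1}} & \text{if } \ord \zeta = p^j \text{ for some } j \geq 1,\\[2mm]
0 & \text{otherwise}.
\end{cases}
\end{equation}
In particular, $1-\zeta$ is a unit among the algebraic integers if and only if $\ord \zeta$ has at least two distinct prime factors.

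\begin{proposition}[{\cite{Gro73,GH82}}]
\label{prop:homotopy}
Let $\varphi$ be an isometry without invariant geodesics of a closed simply connected Riemannian manifold $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi$ has exactly one fixed point $x$, and $1$ is not an eigenvalue of $D\varphi_x$.
\item $\id - \varphi_*$ is an automorphism of $\pi_j(M)$ for every $j \geq 2$.
\item $M$ is rationally elliptic, and every eigenvalue of $\varphi_*$ on $\pi_*(M) \otimes \mathbb{C}$ is a root of unity whose order has at least two distinct prime factors.
\end{enumerate}
In particular, the order of $\varphi$ is not a prime power.
\end{proposition}

\begin{proof}
The components of $\Fix(\varphi)$ are closed totally geodesic submanifolds with tangent spaces $\ker(\id - D\varphi)$. A component of positive dimension would contain a closed geodesic by the Lyusternik--Fet theorem. Parametrised with period one, this geodesic would be invariant. So $\Fix(\varphi)$ is finite. Since $M$ is simply connected, $\mathscr{L}_\varphi M$ is nonempty and connected. Theorem \ref{thm:grove} now gives (a) and shows that $\mathscr{L}_\varphi M$ is contractible.

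The fibration $\mathscr{L}_\varphi M \to M$, $\gamma \mapsto \gamma(0)$, is the pullback of the free path fibration along $(\id,\varphi) \colon M \to M \times M$. Its connecting homomorphism
\begin{equation*}
\pi_j(M) \to \pi_{j-1}(\Omega M) \cong \pi_j(M)
\end{equation*}
is therefore $\pm(\id - \varphi_*)$. This proves (b).

Ellipticity follows from Theorem \ref{thm:GH}. The isometry group of $M$ is a compact Lie group, so a power of $\varphi$ is homotopic to the identity. Hence all eigenvalues $\zeta$ of $\varphi_*$ are roots of unity. Each $\pi_j(M)$ is finitely generated, so (b) implies $\det(\id - \varphi_*) = \pm 1$ on $\pi_j(M) \otimes \mathbb{Q}$. Thus every $1 - \zeta$ is a unit, which proves (c).

Finally, $\pi_*(M) \otimes \mathbb{Q} \neq 0$ because $M$ has a rational fundamental class. So there is at least one eigenvalue as in (c).
\end{proof}

\begin{example}[$\mathbb{S}^3 \times \mathbb{S}^3$]
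\label{ex:spheres}
View $\mathbb{S}^3$ as the group of unit quaternions. The diffeomorphism $f(a,b) := (b^{-1},ab)$ acts on $\pi_j(\mathbb{S}^3) \oplus \pi_j(\mathbb{S}^3)$ by
\begin{equation*}
\begin{pmatrix} 0 & -1\\ 1 & 1 \end{pmatrix}.
\end{equation*}
This matrix has order six, and $\id - f_*$ is invertible in every degree. So conditions (b) and (c) can be satisfied by a diffeomorphism.
\end{example}

\begin{example}[The Hexagonal Torus]
\label{ex:torus}
Multiplication by $e^{\pi i/3}$ is an isometry of order six of the flat torus $\mathbb{C}/\mathbb{Z}[e^{\pi i/3}]$. Geodesics have constant velocity in $\mathbb{C}$, so none of them is invariant. Thus the hypothesis on the fundamental group in Theorem \ref{thm:main} cannot be dropped.
\end{example}

\section{The Signature of a Periodic Map}
\label{sec:signature}

Here we prove Theorem \ref{thm:signature}. We begin by defining the signature of a Poincar\'e algebra with an automorphism. Then we show that it is preserved in spectral sequences. Two such spectral sequences reduce the computation to exterior algebras.

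In this section $G$ is a finite cyclic group with a fixed generator $\varphi$.

\subsection{Poincar\'e Algebras}

Let $U$ be a finite-dimensional complex representation of $G$ with an invariant nondegenerate Hermitian form. There is an invariant orthogonal splitting $U = U^+ \oplus U^-$ into a positive and a negative definite subspace. Set
\begin{equation*}
\sgn U := \tr(\varphi|U^+) - \tr(\varphi|U^-).
\end{equation*}
For two such splittings, the projections identify the positive parts equivariantly, and likewise the negative parts. So $\sgn U$ is well-defined. It is additive under orthogonal sums and multiplicative under tensor products.

\begin{lemma}[Reduction]
\label{lem:reduction}
If $N \subseteq U$ is an invariant isotropic subspace, then
\begin{equation*}
\sgn U = \sgn (N^\perp/N).
\end{equation*}
\end{lemma}

\begin{proof}
Choose an invariant complement $U_0$ of $N$ in $N^\perp$. Then $U_0 \cong N^\perp/N$ is nondegenerate. The space $U_1 := U_0^\perp$ contains $N$ and has dimension $2\dim N$. Since $N$ meets $U_1^+$ and $U_1^-$ trivially, both projections $N \to U_1^\pm$ are injective. By the dimension count they are equivariant isomorphisms. Hence $\sgn U_1 = 0$.
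\end{proof}

\begin{definition}[Poincar\'e $G$-Algebra]
A \bld{Poincar\'e algebra of formal dimension $n$} is a finite-dimensional graded commutative real algebra $E = E^0 \oplus \dots \oplus E^n$ such that $E^0 \cong \mathbb{R} \cong E^n$ and all products $E^j \times E^{n-j} \to E^n$ are perfect pairings. It is a \bld{Poincar\'e $G$-algebra} if $n$ is even and $G$ acts by graded automorphisms which are the identity on $E^n$.
\end{definition}

Let $E$ be a Poincar\'e $G$-algebra of formal dimension $2l$. After identifying $E^{2l}$ with $\mathbb{R}$, the formula $h(a,b) := i^l a \overline{b}$ defines an invariant nondegenerate Hermitian form on $E^l \otimes \mathbb{C}$. Put
\begin{equation*}
\sigma(E) := |\sgn(E^l \otimes \mathbb{C})|.
\end{equation*}
This number does not depend on the identification. For an orientation-preserving action on a closed oriented manifold $M^{2l}$, the number $\sgn H^l(M;\mathbb{C})$ is, up to sign, the equivariant signature of \cite[Section~6]{AB68}. Thus
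\begin{equation*}
\sigma(H^*(M;\mathbb{R})) = |\Sign(\varphi,M)|.
\end{equation*}
We suppress complexifications when applying Lemma \ref{lem:reduction}.

\begin{lemma}[Products]
\label{lem:product}
For Poincar\'e $G$-algebras $E$ and $F$ we have $\sigma(E \otimes F) = \sigma(E)\sigma(F)$.
\end{lemma}

\begin{proof}
Let $2l$ and $2m$ be the formal dimensions. The subspace
\begin{equation*}
N := \bigoplus_{j > l} E^j \otimes F^{l+m-j}
\end{equation*}
of the middle degree is invariant and isotropic, and $N^\perp/N = E^l \otimes F^m$. The induced form is, up to sign, the tensor product of the two forms. Now apply Lemma \ref{lem:reduction}.
\end{proof}

\begin{example}[Exterior Algebras]
\label{ex:exterior}
Let $W$ be a real plane placed in an odd degree, on which $\varphi$ acts as the rotation through $\theta \notin \pi\mathbb{Z}$. The middle degree of $\Lambda W$ is $W$, and $h$ has opposite signs on the two eigenlines of $\varphi$. So
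\begin{equation*}
\sigma(\Lambda W)^2 = |e^{i\theta} - e^{-i\theta}|^2 = \det(\id - \varphi^2|W).
\end{equation*}
More generally, let $W$ be a finite-dimensional graded real representation concentrated in odd degrees, on which $\varphi$ has no real eigenvalue. Then $W$ is a sum of such planes. Hence $\Lambda W$ is a Poincar\'e $G$-algebra, and Lemma \ref{lem:product} gives
\begin{equation}
\label{eq:exterior}
\sigma(\Lambda W)^2 = \det(\id - \varphi^2|W) > 0.
\end{equation}
\end{example}

\subsection{Invariance in Spectral Sequences}

The next statement is an equivariant form of the argument in \cite{CHS57}.

\begin{proposition}[Invariance]
\label{prop:invariance}
Let $A$ be a real commutative differential graded algebra with a $G$-action. Suppose that $A$ has a decreasing multiplicative filtration by invariant subcomplexes which is finite in each degree. Assume that some page $E_{r_0}$ of the spectral sequence, graded by total degree, is a Poincar\'e $G$-algebra of formal dimension $2l$, and that $H^{2l}(A) \neq 0$. Then $H(A)$ is a Poincar\'e $G$-algebra of formal dimension $2l$ and
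\begin{equation*}
\sigma(H(A)) = \sigma(E_{r_0}).
\end{equation*}
\end{proposition}

\begin{proof}
Upper indices denote the total degree.

\emph{Step 1: Passing from $E_r$ to $E_{r+1}$.} Let $r \geq r_0$ and suppose that $E_r$ is a Poincar\'e $G$-algebra of formal dimension $2l$. As $H^{2l}(A) \neq 0$, the line $E_r^{2l}$ survives. So $d_r$ vanishes on $E_r^{2l-1}$, and the Leibniz rule gives
\begin{equation*}
(d_r a) b = \pm a (d_r b) \qquad \text{whenever } \deg a + \deg b = 2l - 1.
\end{equation*}
Consequently the cocycles in degree $j$ form the annihilator of the coboundaries in degree $2l-j$. Hence $E_{r+1}$ is again a Poincar\'e $G$-algebra. Moreover, $N := d_r E_r^{l-1}$ is isotropic and $N^\perp/N = E_{r+1}^l$. Lemma \ref{lem:reduction} yields $\sigma(E_{r+1}) = \sigma(E_r)$. The pages are finite-dimensional, so we reach $E_\infty$ after finitely many steps.

\emph{Step 2: Passing from $E_\infty$ to $H := H(A)$.} Denote the induced filtration by $F^jH$, so that $E_\infty = \gr H$. Let $s$ be the index with $\gr^s H^{2l} \neq 0$. Poincar\'e duality for $\gr H$ says that the pairings
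\begin{equation*}
\gr^j H^k \times \gr^{s-j}H^{2l-k} \to \gr^s H^{2l} = H^{2l}
\end{equation*}
are perfect. The product pairing on $H$ is block triangular with these diagonal blocks, so it is perfect too. It also follows that
\begin{equation*}
(F^jH^l)^\perp = F^{s+1-j}H^l.
\end{equation*}
Apply Lemma \ref{lem:reduction} to the isotropic subspaces
\begin{equation*}
F^{\lfloor s/2 \rfloor + 1}H^l \subseteq H^l \qquad \text{and} \qquad \bigoplus_{j > s/2}\gr^j H^l \subseteq \gr H^l.
\end{equation*}
If $s$ is even, both reductions equal $\gr^{s/2}H^l$ with the same form. If $s$ is odd, both vanish. Therefore $\sigma(H) = \sigma(\gr H)$.
\end{proof}

\subsection{The Signature Formula}

Let $(\Lambda V,d)$ be a real minimal Sullivan algebra, where $V$ is finite-dimensional and concentrated in degrees at least two. Write $P := V^{\mathrm{odd}}$ and $Q := V^{\mathrm{even}}$. The \bld{associated pure algebra} is the minimal Sullivan algebra $(\Lambda V,d_0)$ in which $d_0$ vanishes on $Q$ and $d_0 y$ is the component of $dy$ in $\Lambda Q$ for $y \in P$.

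\begin{theorem}[{\cite{Hal77,FH79}, \cite[Sections~32 and~38]{FHT01}}]
\label{thm:elliptic}
Suppose that $V \neq 0$ and that $H(\Lambda V,d)$ is finite-dimensional. Then $H(\Lambda V,d)$ and $H(\Lambda V,d_0)$ are both Poincar\'e algebras of formal dimension
\begin{equation}
\label{eq:dimension}
n = \sum_j j \dim P^j - \sum_j (j-1)\dim Q^j.
\end{equation}
Moreover,
\begin{equation}
\label{eq:bound}
\sum_j j \dim P^j \leq 2n - 1.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:signature}]
Let $G$ be the group generated by $\varphi$. By \cite{GHV78}, the real minimal model $(\Lambda V,d)$ of $M$ can be chosen with an action of $G$ preserving $V$ and with an equivariant quasi-isomorphism to the algebra of differential forms. The representation $V^j$ is dual to $\pi_j(M) \otimes \mathbb{R}$. By assumption $\varphi$ has no real eigenvalue on $V$. So each $V^j$ has even dimension, and $n = \dim M$ is even by \eqref{eq:dimension}. Abbreviate $A := (\Lambda V,d_0)$. The proof has two steps.

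\emph{Step 1: $H(A)$ is a Poincar\'e $G$-algebra and}
\begin{equation}
\label{eq:pure}
\sigma(H(A))^2 = \frac{\det(\id - \varphi^2|P)}{\det(\id - \varphi^2|Q)}.
\end{equation}
Let $\overline{Q}$ be a copy of the representation $Q$ with all degrees lowered by one. Define
\begin{equation*}
B := (A \otimes \Lambda \overline{Q}, D), \qquad D|_A := d_0, \qquad D\overline{q} := q \quad \forall q \in Q.
\end{equation*}
The subalgebra $\Lambda Q \otimes \Lambda \overline{Q}$ is a Koszul complex, so its cohomology is $\mathbb{R}$. Setting $Q$ and $\overline{Q}$ equal to zero defines an equivariant morphism $B \to (\Lambda P,0)$. Filtering by the word length in $P$ shows that it is a quasi-isomorphism. Thus
\begin{equation*}
H(B) \cong \Lambda P
\end{equation*}
as algebras with $G$-action.

Next filter $B$ by the subcomplexes $A^{\geq j} \otimes \Lambda \overline{Q}$. Since $Q$ lies in degrees at least two, the second page is
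\begin{equation*}
E_2 = H(A) \otimes \Lambda \overline{Q}.
\end{equation*}
By Theorem \ref{thm:elliptic}, this is a Poincar\'e algebra of formal dimension
\begin{equation*}
n + \sum_j (j-1)\dim Q^j = \sum_j j \dim P^j,
\end{equation*}
which is also the formal dimension of $\Lambda P$. So the top degree of $E_2$ survives and is isomorphic, as a representation, to the top degree of $\Lambda P$. By Example \ref{ex:exterior}, $G$ acts trivially on the top degrees of $\Lambda P$ and $\Lambda \overline{Q}$. It therefore acts trivially on $H^n(A)$. Proposition \ref{prop:invariance} and Lemma \ref{lem:product} now give
\begin{equation*}
\sigma(\Lambda P) = \sigma(E_2) = \sigma(H(A))\,\sigma(\Lambda \overline{Q}),
\end{equation*}
and \eqref{eq:pure} follows from \eqref{eq:exterior}.

\emph{Step 2: $H(\Lambda V,d)$ is a Poincar\'e $G$-algebra and $\sigma(H(\Lambda V,d)) = \sigma(H(A))$.} We use Halperin's odd spectral sequence. Define the weight of a monomial as its degree plus the number of its factors from $P$. Then $d_0$ preserves the weight and $d - d_0$ raises it. The decreasing filtration by weight is multiplicative, $G$-invariant and finite in each degree. Its first page is $H(A)$. Since $H^n(\Lambda V,d) \neq 0$, Proposition \ref{prop:invariance} applies and proves the claim.

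As $H(\Lambda V,d) \cong H^*(M;\mathbb{R})$ equivariantly, $\varphi$ preserves the orientation, and $|\Sign(\varphi,M)|^2$ is given by \eqref{eq:pure}.
\end{proof}

\section{Applications}
\label{sec:applications}

We first use the Dirac operator to restrict the linearisation of an isometry at its only fixed point. Then we combine this with the Signature Formula to prove Theorem \ref{thm:main}.

\subsection{Isometries with a Single Fixed Point}

We use the Atiyah--Bott formula in the following form.

\begin{theorem}[{Fixed Point Formula, \cite[Theorems~6.27 and~8.35]{AB68}}]
\label{thm:AB}
Let $\psi$ be an orientation-preserving isometry of a closed oriented Riemannian manifold $M^{2l}$ with exactly one fixed point $x$. Let $\theta_1,\dots,\theta_l$ be the rotation angles of $D\psi_x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have
\begin{equation*}
|\Sign(\psi,M)|^2 = \prod_{j=1}^l \cot^2\frac{\theta_j}{2} = \frac{\det(\id + D\psi_x)}{\det(\id - D\psi_x)}.
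\end{equation*}
\item Suppose that $M$ is spin and that $\widehat{\psi}$ is a lift of $\psi$ to the spin structure. Denote the two halves of the Dirac operator by $\mathscr{D}^\pm$ and put
\begin{equation*}
\operatorname{ind}\widehat{\psi} := \tr(\widehat{\psi}|\ker \mathscr{D}^+) - \tr(\widehat{\psi}|\ker \mathscr{D}^-).
\end{equation*}
Then
\begin{equation*}
(\operatorname{ind}\widehat{\psi})^2 \det(\id - D\psi_x) = (-1)^l.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proposition}
\label{prop:dirac}
Let $\varphi$ be an isometry without invariant geodesics of a closed simply connected Riemannian manifold $M$, and let $x$ be its fixed point. Then $\varphi$ has finite order, and the order of every eigenvalue of $D\varphi_x$ has at least two distinct prime factors.
\end{proposition}

\begin{proof}
Let $K$ be the closure of the group generated by $\varphi$ in the isometry group. It is a compact abelian Lie group, and it fixes $x$. The proof has three steps.

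\emph{Step 1: $M$ is an even-dimensional spin manifold, and $\varphi$ lifts to the spin structure.} The component of $K$ containing $\varphi$ contains an element of finite order. This element is homotopic to $\varphi$, so by Proposition \ref{prop:homotopy} it satisfies the hypotheses of Theorem \ref{thm:signature}. Hence $\dim M = 2l$ is even and $\varphi$ preserves the orientation.

The second Stiefel--Whitney class
\begin{equation*}
w_2(M) \in H^2(M;\mathbb{Z}_2) = \operatorname{Hom}(\pi_2(M),\mathbb{Z}_2)
\end{equation*}
is invariant under $\varphi$, so it vanishes on the image of $\id - \varphi_*$. By Proposition \ref{prop:homotopy} this image is all of $\pi_2(M)$. Thus $M$ is spin. The spin structure is unique because $M$ is simply connected, and so $\varphi$ has a lift $\widehat{\varphi}$.

\emph{Step 2: $K$ is finite.} Otherwise there is a nontrivial homomorphism $\mathbb{R}/2\pi\mathbb{Z} \to K$, $t \mapsto \rho_t$. It lifts to an action $t \mapsto \widehat{\rho}_t$ of $\mathbb{R}/4\pi\mathbb{Z}$ on the spin structure. The kernel of the Dirac operator is finite-dimensional, so
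\begin{equation*}
\chi(t) := \operatorname{ind}(\widehat{\varphi} \circ \widehat{\rho}_t)
\end{equation*}
is a Laurent polynomial in $e^{it/2}$.

The maps $D\varphi_x$ and $D(\rho_t)_x$ commute and preserve the orientation. Hence $T_xM$ splits into planes on which $D(\varphi \circ \rho_t)_x$ rotates through angles $\theta_j + a_jt$ with $a_j \in \mathbb{Z}$. An isometry fixing $x$ is determined by its differential at $x$, so some $a_j$ is nonzero.

The point $x$ is the only fixed point of $\varphi$, and it is nondegenerate. As $M$ is compact, $x$ is also the only fixed point of $\varphi \circ \rho_t$ for small $|t|$. For these $t$, part (b) of Theorem \ref{thm:AB} reads
\begin{equation*}
\chi(t)^2\prod_{j=1}^l \big(2 - 2\cos(\theta_j + a_jt)\big) = (-1)^l.
\end{equation*}
Both sides are real analytic, so the identity holds for all $t \in \mathbb{R}$. But a factor with $a_j \neq 0$ has a real zero. This is a contradiction.

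\emph{Step 3: The eigenvalues.} By Step 2, $\widehat{\varphi}$ has finite order, so $\operatorname{ind}\widehat{\varphi}$ is an algebraic integer. Part (b) of Theorem \ref{thm:AB} shows that $\det(\id - D\varphi_x)$ is a unit. Then $1 - \zeta$ is a unit for every eigenvalue $\zeta$ of $D\varphi_x$, and \eqref{eq:valuation} finishes the proof.
\end{proof}

\subsection{Existence of Invariant Geodesics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\varphi$ has no invariant geodesic.

\emph{Step 1: Reduction to the simply connected case.} By Theorem \ref{thm:grove}, $\varphi$ has a fixed point. So $\varphi$ lifts to an isometry $\widetilde{\varphi}$ of the closed universal cover which also has a fixed point. If $\varphi^r = \id$, then $\widetilde{\varphi}^r$ is a deck transformation with a fixed point, hence the identity. Thus $\varphi$ and $\widetilde{\varphi}$ have the same order. Invariant geodesics of $\widetilde{\varphi}$ project to invariant geodesics of $\varphi$, and the higher homotopy groups are unchanged. We may therefore assume that $M$ is simply connected.

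By Proposition \ref{prop:dirac}, $\varphi$ has finite order. This proves (a). Part (b) is the case $k = 1$ of part (c), so we assume the hypotheses of (c) from now on.

\emph{Step 2: Two expressions for the signature.} Put $n := \dim M$, and let $x$ be the unique fixed point of $\varphi$. Let $P$ and $Q$ be the duals of $\pi_{\mathrm{odd}}(M) \otimes \mathbb{R}$ and $\pi_{\mathrm{even}}(M) \otimes \mathbb{R}$. Proposition \ref{prop:homotopy} allows us to apply Theorem \ref{thm:signature}. Comparing with part (a) of Theorem \ref{thm:AB}, we obtain
\begin{equation}
\label{eq:identity}
\frac{\det(\id + D\varphi_x)}{\det(\id - D\varphi_x)} = \frac{\det(\id - \varphi^2|P)}{\det(\id - \varphi^2|Q)}.
\end{equation}

\emph{Step 3: Valuations.} Let $\zeta$ be one of the $n$ eigenvalues of $D\varphi_x$. Its order divides $2p^k$, and by Proposition \ref{prop:dirac} it equals $2p^j$ for some $1 \leq j \leq k$. Then $-\zeta$ has order $p^j$. By \eqref{eq:valuation},
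\begin{equation*}
v_p(1-\zeta) = 0 \qquad \text{and} \qquad v_p(1+\zeta) \geq \frac{1}{(p-1)p^{k-1}}.
\end{equation*}
Every eigenvalue $\eta$ of $\varphi$ on $P$ or $Q$ satisfies $\eta^2 \neq 1$ by Proposition \ref{prop:homotopy}. So \eqref{eq:valuation} also gives
\begin{equation*}
0 \leq v_p(1-\eta^2) \leq \frac{1}{p-1}.
\end{equation*}
Applying $v_p$ to \eqref{eq:identity}, we conclude that
\begin{equation}
\label{eq:upper}
n \leq p^{k-1}\dim P.
\end{equation}
By hypothesis, $P$ is concentrated in degrees at least $2p^{k-1}$. Hence \eqref{eq:bound} implies
\begin{equation*}
2p^{k-1}\dim P \leq \sum_j j \dim P^j \leq 2n - 1,
\end{equation*}
which contradicts \eqref{eq:upper}.
\end{proof}

\section{Further Steps}
\label{sec:further}

Theorem \ref{thm:main} does not answer the existence question in full. Together with Proposition \ref{prop:homotopy}, it shows that a counterexample would have finite order, and that this order is neither a prime power nor twice a prime. The smallest orders left open are $12$, $15$ and $18$.

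The identity \eqref{eq:identity} holds for any simply connected counterexample, but it does not bound the dimension in general. A full set of primitive roots of unity of order $12$ or $15$ among the eigenvalues of $D\varphi_x$ contributes the factor $1$ to its left side. These orders therefore require a further invariant. For order $2p^k$ with $k \geq 2$, the bound \eqref{eq:upper} holds without any hypothesis on the homotopy groups. We do not know whether that hypothesis can be removed from part (c) of Theorem \ref{thm:main}.

\end{document}
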